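# Post-unique planning is PSPACE-complete on acyclic causal graphs of bounded pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study plan existence for post-unique planning tasks, in which each value of each variable is produced by at most one action. The complexity of this problem was left open by Bäckström and Nebel in 1995. We prove that it is PSPACE-complete even when the variables are binary, each action changes one variable and reads at most two others, and the causal graph is acyclic and of bounded pathwidth. This also strengthens the theorem of Jonsson, Jonsson and Lööw on acyclic causal graphs. The proof matches an exponential supply of variable changes with an equal demand. Every plan is then forced to follow a timetable, which makes up for the absence of both disjunction and feedback.

## 1. Introduction

This paper determines the complexity of planning when two classical restrictions are imposed together. The first is *post-uniqueness*: there is never a choice of action for achieving a subgoal. The second is *acyclicity* of the causal graph: a variable may depend on earlier variables, but cannot influence them.

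Bäckström and Nebel [1995] classified planning problems by four syntactic restrictions, post-uniqueness among them. For six of the post-unique classes they showed that shortest plans may be exponentially long, but left open the complexity of deciding whether a plan exists. For acyclic causal graphs, Jonsson, Jonsson and Lööw [2014] proved PSPACE-completeness, without the restriction to post-unique actions.

We show that the problem is PSPACE-complete under both restrictions at once. It remains so when actions are very small and the causal graph has bounded pathwidth. The six open classes follow as a corollary. See Section 7 for earlier work.

There are two obstacles to simulating a computation in this setting. A literal has a single sufficient condition, which is a conjunction, so an OR gate cannot be written down. And without cycles, the result of one step cannot be passed back to the variables that start the next. We overcome both by counting. The goal demands exactly as many changes of certain variables as the task can supply, so a plan cannot afford to miss any of them. A disjunction then becomes a choice between two moments at which one conjunction may be tested. Feedback becomes an obligation of an early variable to wait for a late one.

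**Preliminaries.** Variables are Boolean, and a *literal* is a variable or its negation. An action is written as a *rule* ℓ ← B. Its *head* ℓ is a literal. Its *body* B is a consistent, possibly empty, set of literals on other variables. The rule is applicable in a state in which ℓ is false and all of B is true. It makes ℓ true and changes nothing else.

A *task* consists of variables, rules, an initial state, and a set of goal literals. A *run* is a finite sequence of rule applications starting in the initial state. A *plan* is a run ending in a state that satisfies the goal. A *moment* of a run is an occurrence of a state in it. A variable *rises* when it turns from false to true, and *falls* when it turns from true to false. In both cases it *changes*. We identify false and true with 0 and 1, and compare vectors componentwise. Variables are initially false unless stated otherwise.

**Organization of the paper.** Section 2 states the result. Section 3 shows how to limit and how to force the number of changes of a variable. Section 4 uses this to impose a timetable on all plans. Section 5 presents the reduction and proves it correct and complete. Section 6 derives the consequences for the classification of Bäckström and Nebel. Sections 7 and 8 discuss related work and the limits of the result, and Section 9 concludes. Two appendices contain the remaining proofs.

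## 2. Post-unique acyclic tasks

This section introduces the restrictions and states the main theorem.

**Definition 2.1.** A task is **post-unique** if no two rules have the same head. Its **causal graph** has the variables as vertices, and an arc from v to w whenever v occurs in the body of a rule for w or for ¬w. The task is **acyclic** if this graph is. By the **pathwidth** of the task we mean that of the underlying undirected graph.

Recall that a graph has pathwidth at most κ if there is a sequence of *bags*, each of at most κ+1 vertices, such that each edge lies within some bag and the bags containing any given vertex are consecutive.

**Example 2.2.** Consider the rules

  o ← ,  p ← ¬o,  ¬p ← o.

This task is post-unique and acyclic. There is no rule for ¬o, so o changes at most once. Variable p can rise only before that change, and fall only after it. Thus p changes at most twice in any run, and in some run it changes exactly twice.

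**Theorem 2.3.** *There is a constant κ such that plan existence is PSPACE-complete for tasks satisfying all of the following conditions.*

1. *The task is post-unique.*
2. *The task is acyclic.*
3. *Each body has at most two literals.*
4. *The pathwidth is at most κ.*
5. *Exactly one literal is not the head of a rule.*

Membership in PSPACE is standard: guess a plan step by step, store only the current state, and apply Savitch's theorem. Sections 3–5 prove hardness.

## 3. Counting changes

We first discuss variables that copy other variables. Then we build one gadget from them, and use it both to multiply and to divide the number of changes.

### 3.1 Followers

**Definition 3.1.** In a post-unique task, a variable b **follows** a variable a if the body of the rule for b contains a, and the body of the rule for ¬b contains ¬a.

**Lemma 3.2.** *Let b follow a, and consider a segment of a run.*

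1. *In the segment, b changes at most once more than a.*
2. *If a = b at the beginning of the segment, then b changes at most as many times as a. If moreover they change equally often, their changes alternate, beginning with a.*

*Proof.* Variable b can change only when it differs from a, and the change makes the two equal. So between any two changes of b there is a change of a. If they start equal, then a change of a also precedes the first change of b. In that case, when the two counts are equal, these changes of a are all there are. ∎

### 3.2 Buffers

**Definition 3.3.** Let v be a variable of a task, and let k ≥ 1. A **k-buffer attached to** v consists of new variables a₀, …, a_k with the rules

| rule for the variable | rule for its negation | |
|---|---|---|
| a₀ ← v | ¬a₀ ← v | |
| a_j ← a_{j−1} | ¬a_j ← ¬a_{j−1} | for 0 < j < k |
| a_k ← a_{k−1}, ¬v | ¬a_k ← ¬a_{k−1}, ¬v | |

Variable a_k is the **output** of the buffer.

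Informally, the buffer is loaded while v is true and unloaded while v is false. No old rule reads a new variable. So deleting the buffer's steps from a run gives a run of the original task.

**Lemma 3.4.** *Let a k-buffer be attached to v.*

1. *If v falls r times in a run, then the output changes at most kr times.*
2. *Take a run of the original task in which v falls r times. Steps of the buffer can be inserted into it so that the output changes exactly kr times.*

*Proof.* (1) The output changes only while v is false. Consider a maximal segment in which v is false. There a₀ is constant. Each a_j follows a_{j−1}, so by Lemma 3.2(1) it changes at most j times. If the segment is at the start of the run, then all the a_j are equal at its beginning, and by Lemma 3.2(2) none of them changes. Each other such segment begins with a fall of v.

(2) Consider a fall of v, and let β be the current value of the output. Just before the fall, give a_{k−1}, a_{k−2}, …, a₀, in this order, the alternating values 1−β, β, 1−β, …. To give a value to a_j, give it to a₀, which is possible as v is true, and copy it into a₁, …, a_j. This does not disturb the variables already set.

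Just after the fall, make k passes, for j = k−1, …, 0. In pass j, copy the value of a_j into a_{j+1}, …, a_k. Earlier passes have not overwritten a_j. Hence each pass changes the output once. ∎

**Example 3.5.** Take k = 4, with the output a₄ false. Before v falls, we load (a₀, a₁, a₂, a₃) = (0, 1, 0, 1). After the fall, a₄ takes the values 1, 0, 1, 0. So one fall of v yields two falls of the output. With k = 1 the effect is opposite: two falls of v are needed for one fall of the output.

### 3.3 Supply and demand

From now on we fix n ≥ 1 and put T = 2ⁿ.

**Lemma 3.6 (Supply).** *There is a task with O(n) variables, one of which changes at most 2T times in every run, and exactly 2T times in some run.*

*Proof.* Let p₀ be the variable p of Example 2.2. For j = 1, …, n, let p_j be the output of a 4-buffer attached to p_{j−1}. We show by induction that the maximal number of changes of p_j is 2^{j+1}. This holds for j = 0. As p_{j−1} starts false, its maximal number of falls is 2^{j−1}. By Lemma 3.4, the maximal number of changes of p_j is 4·2^{j−1}. The variable sought is p_n. ∎

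**Definition 3.7.** To **require** a variable v means the following. Put f₀ = v. For j = 1, …, n+1, let f_j be the output of a new 1-buffer attached to f_{j−1}. Add f_{n+1} to the goal.

**Lemma 3.8 (Demand).** *Let v be required.*

1. *In every plan, v falls at least T times.*
2. *Take a run of the original task in which v falls exactly T times. Steps of the new buffers can be inserted into it so that f_{n+1} is true at the end.*

*Proof.* (1) Variable f_{n+1} changes at least once. Let 1 ≤ j ≤ n, and suppose that f_{j+1} changes at least m times. By Lemma 3.4(1), f_j falls at least m times. As it starts false, it changes at least 2m times. Hence f₁ changes at least 2ⁿ times. By Lemma 3.4(1) again, v falls at least 2ⁿ times.

(2) Apply Lemma 3.4(2) for j = 1, …, n+1. Then f_j changes exactly 2^{n+1−j} times. In particular, f_{n+1} changes once. ∎

## 4. A timetable for plans

In this section we extend the task of Lemma 3.6 by a clock, by pulses, and by probes. The lemmas hold for every plan of any task obtained by adding further variables, together with rules for them, and further goal literals.

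### 4.1 The clock

Let c₁ be the variable p_n of Lemma 3.6. Add variables c₂, …, c₁₉ and d, with the rules

  c_j ← c_{j−1},  ¬c_j ← ¬c_{j−1}  (2 ≤ j ≤ 19),

  d ← c₁, c₁₉,  ¬d ← ¬c₁, ¬c₁₉,

and require d.

**Lemma 4.1.** *In every plan, the changes of these variables occur in the order c₁, c₂, …, c₁₉, d, repeated 2T times.*

*Proof.* Variable d starts false and falls at least T times, so it changes at least 2T times. Variable c₁ changes at most 2T times. In the list c₁, …, c₁₉, d each variable follows the preceding one. By Lemma 3.2(2), all of them change exactly 2T times, and the t-th change of each precedes the t-th change of the next. Also, d follows c₁. So the t-th change of d precedes the (t+1)-th change of c₁. ∎

Thus a plan has T **rounds**. Round t begins with the t-th rise of c₁. It lasts until the next rise of c₁, or until the end of the plan. The part before round 1 is called round 0.

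For 1 ≤ h ≤ 18, **half-slot** h of a round consists of the moments at which c_h has risen and c_{h+1} has not yet risen. The conjunction c_h ∧ ¬c_{h+1} holds exactly in the half-slots numbered h, because c_h also falls before c_{h+1} does. For 1 ≤ s ≤ 9, **slot** s consists of half-slots 2s−1 and 2s. We say that a rule is applied in a slot when the moment to which it is applied belongs to that slot.

### 4.2 Pulses and probes

**Definition 4.2.** For 1 ≤ a ≤ b ≤ 9, the **pulse** ⟨a,b⟩ is a required variable with the rules

  ⟨a,b⟩ ← c_{2a−1}, ¬c_{2a},   ¬⟨a,b⟩ ← c_{2b}, ¬c_{2b+1}.

We add all 45 pulses to the task.

**Lemma 4.3.** *In every plan, ⟨a,b⟩ rises once and falls once in each of the rounds 1, …, T, and never changes otherwise. It is false outside slots a, …, b, and true throughout the slots strictly between a and b.*

*Proof.* The pulse can rise only in half-slot 2a−1, and fall only in the later half-slot 2b. So it rises at most once and falls at most once per round. Being required, it falls in each of the T rounds. Hence it is false at the beginning of each round, and must rise in that round. ∎

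**Definition 4.4.** A **probe** of a literal ℓ in slot s is a new required variable π with the rules

  π ← ℓ, ⟨s,s⟩,   ¬π ← ¬⟨s,s⟩.

**Lemma 4.5.** *If a task contains a probe of ℓ in slot s, then in every plan ℓ is true at some moment of slot s of each of the rounds 1, …, T.*

*Proof.* The probe π follows ⟨s,s⟩. It changes at least 2T times, while the pulse changes exactly 2T times. By Lemma 3.2(2), their changes alternate. So π rises during each of the T periods in which the pulse is true, and ℓ is true when it does. By Lemma 4.3, the t-th such period lies within slot s of round t. ∎

Note that the probe comes after the variable of ℓ in the causal graph, yet it constrains that variable in every round.

## 5. Simulating a network

We first describe the problem from which we reduce, and the task built for it. Then we prove that a plan never computes a wrong positive answer (correctness), and that each positive answer is computed by some plan (completeness).

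### 5.1 The construction

**Definition 5.1.** An **AND-OR network** has nodes 1, …, N. Each node i is an AND node or an OR node, and has two inputs a(i), b(i), which are nodes and may coincide. The network defines a map F on {0,1}^N, where F(z)_i is z_{a(i)} ∧ z_{b(i)} or z_{a(i)} ∨ z_{b(i)}, according to the kind of i.

The network is **λ-narrow** if it is given with a partition of its nodes into a sequence of *columns*, each of at most λ nodes, such that the inputs of each node lie in its own column or in adjacent ones.

**Lemma 5.2.** *For some constant λ, the following problem is PSPACE-hard. Given a λ-narrow network, a vector z⁰, a node out, and a number n in unary, decide whether F^T(z⁰)_out = 1, where T = 2ⁿ.*

This is a routine encoding of a Turing machine; see Appendix B.

Fix an instance, and write z^t = F^t(z⁰). Take the clock and the pulses of Section 4. For each node i, add five variables x_i, u_i, y_i, w_i, k_i. Initially x_i has the value z⁰_i, and the other four are true. Each of the five has a rule with an empty body for its negation, so it may fall at any time. The rules for rising are as follows.

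| rule | role |
|---|---|
| x_i ← ⟨4,7⟩ | holds the current value between rounds |
| u_i ← x_i, ¬⟨3,6⟩ | a longer-lived copy of x_i |
| y_i ← x_{a(i)}, u_{b(i)} if i is an OR node | computes the next value |
| y_i ← u_{a(i)}, u_{b(i)} if i is an AND node | computes the next value |
| w_i ← y_i, ¬⟨5,8⟩ | a longer-lived copy of y_i |
| k_i ← w_i, ¬x_i | checks the next value of x_i |

For each node i we also add these probes.

| slot | probed literal |
|---|---|
| 1 | ¬y_i, if i is an OR node |
| 2 | ¬u_i |
| 3 | ¬y_i, if i is an AND node |
| 4 | ¬w_i |
| 5 | ¬k_i |
| 9 | k_i |

The goal consists of x_out and of the literals added by requiring d, the pulses and the probes. Call the resulting task Π.

**Example 5.3 (Disjunction).** Let i be an OR node with inputs a, b. The body of the rule for y_i is a conjunction. In the intended run its two literals have the following values.

| slot | x_a | u_b | x_a ∧ u_b |
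|---|---|---|---|
| 1 | z_a | 1 | z_a |
| 4 | 1 | z_b | z_b |

So y_i has two chances to rise, one for each input. The timetable ensures that u_b has been cleared and reloaded before x_a may be made true at will.

**Example 5.4 (Feedback).** The rule for x_i reads no data, so the new value of x_i is simply guessed. But k_i must rise in every round, and for this it needs w_i to be true and x_i false. If the guess is 1, this has to happen by slot 7, when w_i still holds the computed value. If the guess is 0, it can wait until slot 9, when w_i may be made true at will.

### 5.2 Proving correctness

**Proposition 5.5.** *In every plan for Π, and for t = 0, …, T, the vector x of the values of x₁, …, x_N satisfies x ≤ z^t at the end of round t.*

*Proof.* By Lemma 4.3 and the rules,

- x_i can rise only in slots 4–7;
- u_i cannot rise in slots 4–5;
- w_i cannot rise in slots 6–7.

In round 0 no x_i rises, so the claim holds for t = 0. Assume it for some t < T. Put z = z^t and z′ = z^{t+1}, and consider round t+1. We apply Lemma 4.5 to each probe.

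(a) *In slots 1–3 we have x ≤ z.* This holds at the beginning of the round, and no x_i rises before slot 4.

(b) *In slots 3–5 we have u ≤ z.* Variable u_i is false at some moment of slot 2. If it is true at a moment of slots 3–5, it has risen in between, necessarily in slot 2 or 3. Then x_i was true, so z_i = 1 by (a).

(c) *In slots 4–5 we have y ≤ z′.* Let y_i be true at a moment of these slots.

If i is an OR node, then y_i was false at some moment of slot 1 and has risen since. If it rose in slots 1–3, then x_{a(i)} was true, and z_{a(i)} = 1 by (a). If it rose in slots 4–5, then u_{b(i)} was true, and z_{b(i)} = 1 by (b).

If i is an AND node, then y_i was false at some moment of slot 3, so it rose in slots 3–5. At that moment u_{a(i)} and u_{b(i)} were true. By (b), z_{a(i)} = z_{b(i)} = 1.

In each case z′_i = 1.

(d) *In slots 5–7 we have w ≤ z′.* Variable w_i is false at some moment of slot 4. If it is true at a moment of slots 5–7, it has risen in between, necessarily in slot 4 or 5. Then y_i was true, so z′_i = 1 by (c).

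(e) *At the end of the round we have x ≤ z′.* Variable k_i is false at some moment of slot 5, and true at some moment of slot 9. So it rises in slots 5–9, at a moment when w_i is true and x_i is false. If this moment is in slots 5–7, then z′_i = 1 by (d). Otherwise it is in slot 8 or 9. Then x_i cannot rise again in this round, and is false at its end. ∎

A plan ends in round T, with x_out true. Hence, if Π has a plan, then z^T_out = 1.

### 5.3 Proving completeness

**Proposition 5.6.** *If z^T_out = 1 then Π has a plan.*

*Proof.* We first leave out the buffers introduced by Definition 3.7. We construct a run in which d, every pulse and every probe fall exactly T times, and which ends with x = z^T.

Start with a run from Lemma 3.6 in which c₁ changes 2T times. Immediately after each change of c₁, change c₂, …, c₁₉, d, in this order. Make each pulse ⟨a,b⟩ rise at the beginning of half-slot 2a−1, and fall in half-slot 2b. Make each probe of slot s fall immediately after ⟨s,s⟩ has fallen.

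All the remaining steps of slot s are performed at the end of half-slot 2s−1. At that point ⟨a,b⟩ is true if and only if a ≤ s ≤ b. Below, "fire the probes" means making all the probes of the current slot rise. A variable which already has the value asked for is left alone.

Assume that a round begins with x = z, and with all of u, y, w, k true. This holds for round 1, with z = z⁰. Let z′ = F(z). Proceed as follows.

- *Slot 1.* Make all the y_i false and fire the probes. For each OR node i with z_{a(i)} = 1, make y_i true. This is possible as u_{b(i)} is true.
- *Slot 2.* Make all the u_i false and fire the probes. Make u_i true whenever z_i = 1. Now u = z.
- *Slot 3.* Fire the probes. The y_i of the AND nodes are still false.
- *Slot 4.* Make all the w_i false and fire the probes. Make all the x_i true. Apply every applicable rule with a head y_i. Since u = z, we now have y = z′. Make w_i true whenever y_i is. Now w = z′.
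- *Slot 5.* Make all the k_i false and fire the probes.
- *Slot 7.* Here ⟨3,6⟩ is false and ⟨4,7⟩ is true. Make all the u_i true, and then all the y_i. Make all the x_i false. For each i with z′_i = 1, make k_i true, and then make x_i true. Now x = z′.
- *Slot 9.* Here ⟨5,8⟩ is false. Make all the w_i true. For each i with z′_i = 0, make k_i true. This is possible as x_i is false. Fire the probes.

The round ends with x = z′, and with all of u, y, w, k true. By induction, the run ends with x = z^T. So x_out is true at the end.

Finally, by Lemma 3.8(2), insert the steps of the omitted buffers, for one required variable after another. No rule outside such a chain of buffers reads its variables, so the insertions do not interfere with each other. The result is a plan. ∎

### 5.4 The shape of the task

*Proof of Theorem 2.3.* Task Π has O((N+1)n) variables and is constructible in polynomial time. By Propositions 5.5 and 5.6, it has a plan if and only if z^T_out = 1. By Lemma 5.2, it remains to check the five conditions.

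Conditions (1), (3) and (5) hold by inspection. The only literal without a rule is ¬o, from Example 2.2.

For (2), list the variables in the following order:

- those of Lemma 3.6, in the order of their introduction;
- c₂, …, c₁₉, d, and the pulses;
- all the x_i, then all the u_i, all the y_i, all the w_i, and all the k_i;
- the probes;
- the variables introduced by Definition 3.7, in the order of their introduction.

Each body mentions only variables preceding that of its head.

For (4), let G consist of c₁, …, c₁₉, d and the pulses. It has constant size. For each column j of the network, form a bag from G and from the variables and probes of the nodes in columns j−1, j, j+1. These bags have constant size, as the network is λ-narrow. They form a path decomposition of the part of the causal graph induced by their variables.

The rest of the graph consists of pairwise disjoint chains of buffers, apart from the variables at which they are attached. There is one chain for Lemma 3.6, which also includes o and p₀, and one for each required variable. Each chain shares exactly one variable with the part already decomposed. Each has a path decomposition with bags of at most six variables, namely a buffer together with the variable to which it is attached, or {o, p₀}.

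For each chain, choose one of the original bags B containing the shared variable. Next to B, insert the sequence of unions of B with the bags of the chain, keeping the sequences for different chains apart. This yields a path decomposition of the whole graph, with bags of constant size. ∎

## 6. The classes of Bäckström and Nebel

In the SAS⁺ formalism, variables have finite domains and an action may change several of them. The conditions of an action on variables that it does not change are called *prevail conditions*. Bäckström and Nebel [1995] consider four restrictions.

- **P** (post-unique): for each variable and value, at most one action sets the variable to that value.
- **U** (unary): each action changes exactly one variable.
- **B** (binary): each domain has two values.
- **S** (single-valued): all the prevail conditions on a given variable ask for the same value.

Eight combinations contain P. Two of them, PUS and PUBS, are solvable in polynomial time [Bäckström and Nebel 1995]. We now settle the others. In *bounded* plan existence, the input also includes a bound on the plan length, written in binary.

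**Corollary 6.1.** *Plan existence and bounded plan existence are PSPACE-complete for each of the classes P, PU, PB, PUB, PS and PBS.*

*Proof.* Both problems are in PSPACE. A solvable task with m binary variables has a plan of length below 2^m. So it is enough to prove hardness of plan existence for PUB and PBS, one of which is contained in each of the six classes. For PUB this is Theorem 2.3, with the bodies of rules as prevail conditions.

For PBS, take a task from Theorem 2.3. Introduce a binary variable [ℓ] for each literal ℓ, initially equal to the truth value of ℓ. Replace a rule ℓ ← B by an action which changes ([ℓ], [¬ℓ]) from (0, 1) to (1, 0), under the prevail conditions [ℓ′] = 1 for ℓ′ ∈ B. Replace each goal literal ℓ by [ℓ] = 1.

The runs of the two tasks correspond step by step. Only the action for ℓ sets [ℓ] to 1, and only the action for ¬ℓ sets it to 0. All the prevail conditions ask for the value 1. ∎

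The tasks built for PBS are not acyclic, as each action changes two variables.

## 7. Related work

**Post-uniqueness.** Bylander [1994] proved propositional planning PSPACE-complete, and classified it by the numbers of preconditions and effects. Bäckström and Nebel [1995] showed that PUB and PBS tasks may need exponentially long plans. This makes plan generation intractable, but does not determine the complexity of the decision problem. Bäckström, Jonsson, Ordyniak and Szeider [2015] treat the bounded problem for these classes, where the classical lower bound is NP-hardness, and classify its parameterized complexity. We know of no published PSPACE-hardness result for a post-unique class, even with arbitrary causal graphs.

**Acyclic causal graphs.** The closest result is that of Jonsson, Jonsson and Lööw [2014]. They prove PSPACE-completeness for acyclic causal graphs, and also for actions with two preconditions and one effect, by reductions from quantified Boolean formulas. Theorem 2.3 adds post-uniqueness and bounded pathwidth.

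Brafman and Domshlak [2003] give a polynomial algorithm for binary variables when the causal graph is a polytree of bounded indegree. Their factored planning method [Brafman and Domshlak 2006] is efficient when both the treewidth and the number of changes per variable are bounded. Our theorem shows that the second assumption cannot be dropped, even for post-unique acyclic tasks.

**Techniques.** Bounding the changes of a variable by those of its parents, as in Lemma 3.2, is standard; see [Brafman and Domshlak 2003]. The idea of forcing the behaviour of a plan by a tight budget of changes appears in the hardness proofs of Giménez and Jonsson [2008; 2009]. Exponential counters in acyclic tasks are used by Jonsson et al. [2014]. Our clock is the familiar twisted-ring counter, with its feedback arc replaced by the required variable d. The encoding in Lemma 5.2 is a variant of the usual way of making circuits monotone [Goldschlager 1977].

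What we add is a post-unique gadget serving as both supply and demand, and the simulation of disjunction and feedback within the timetable that it enforces.

## 8. Remarks

**Sharpness.** Two of the numbers in Theorem 2.3 are the smallest possible. If every literal of an acyclic task has a rule, then the task is always solvable. If the bodies have at most one literal, then plan existence for acyclic tasks is in NP, so it is not PSPACE-complete unless NP = PSPACE. Appendix A proves both facts.

**Pathwidth.** Conditions (1) and (3) bound the indegree of the causal graph by four. So the problem is polynomial when the underlying graph is a forest [Brafman and Domshlak 2003]. We have made no attempt to minimize κ.

**Future work.** We do not know the least treewidth at which the problem becomes PSPACE-complete. In particular, the case of treewidth two is open. Our construction also leaves open Bylander's case of one precondition and one effect on cyclic causal graphs, recently studied by Edelkamp et al. [2026]. The buffer needs two literals in the rules for its output.

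## 9. Conclusions

We have shown that plan existence for post-unique tasks is PSPACE-complete. It stays so for binary variables, unary actions with two prevail conditions, and acyclic causal graphs of bounded pathwidth. This settles the six post-unique classes left open by Bäckström and Nebel.

The source of the hardness is a single irreversible action. Buffers turn it into an exponential, but limited, supply of changes. Once the goal demands the whole supply, late variables constrain early ones in every round, and the timing of actions expresses the choices that their bodies cannot.

## APPENDIX

## A. Limits of the result

The two facts below are elementary, and neither depends on post-uniqueness. The first is the observation behind planning for reversible acyclic systems [Williams and Nayak 1997].

**Proposition A.1.** *Consider an acyclic task with m variables.*

1. *If every literal is the head of a rule, then every state is reachable from every state.*
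2. *If every body has at most one literal and the task has a plan, then it has a plan of length at most m(m+1)/2.*

*Proof.* Number the variables 1, …, m so that all the arcs of the causal graph go upwards.

(1) We use induction on m. If variable m has to change, use the inductive hypothesis to satisfy the body of a suitable rule, and apply that rule. Then use the hypothesis again to set the other variables. Their rules do not read variable m.

(2) Take a shortest plan. Let C_i be the number of its steps that change variable i. Let R_i be the number of its steps whose body mentions variable i. Between two consecutive changes of i there is a step reading i, as otherwise both changes could be deleted. So C_i ≤ R_i + 1.

Let D_i be the number of steps that change a variable above i and read a variable not above i. Then D_m = 0 and R_i ≤ D_i. Each step reads at most one variable, hence

  D_{i−1} ≤ D_i − R_i + C_i ≤ D_i + 1.

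Thus D_i ≤ m − i, and C_i ≤ m − i + 1. Summing over i gives the bound. ∎

## B. Proofs

This appendix contains the proof omitted from Section 5.1.

*Proof of Lemma 5.2.* Fix a deterministic one-tape Turing machine which decides a PSPACE-complete language in polynomial space. On a given input it uses cells 1, …, m. Write its configurations as words in Γ^m, where the fixed alphabet Γ also records the head position and the control state. The next symbol in cell j is determined by the current symbols in those of the cells j−1, j, j+1 that exist.

We may assume that a halting configuration is repeated forever, and that a distinguished symbol acc appears in cell 1 exactly in the accepting configurations. Choose r, polynomial in the input length, with 2^r ≥ |Γ|^m. The machine accepts if and only if cell 1 holds acc after 2^r steps.

Represent a configuration by bits (j, γ), where (j, γ) is 1 exactly when cell j holds γ. The next value of (j, γ) is a disjunction of conjunctions of bits of cells j−1, j, j+1. If the disjunction is empty, use instead the conjunction of two different bits of cell j, which is always 0.

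For each j, express the next bits of cell j by a circuit of binary AND and OR gates of constant size. Padding with gates of the form e ∧ e, arrange the circuits in D layers, where D is a power of two independent of the input and of j. The gates of layer 1 read bits of the configuration. The gates of each later layer read gates of the preceding layer of the same circuit. The gates of layer D are the next bits.

Now identify each bit (j, γ) with the gate of layer D that computes its next value. The gates form an AND-OR network. Let column j consist of the gates of the circuit for cell j. Then the network is λ-narrow for a constant λ.

Let z⁰ represent the initial configuration on layer D, and be 0 elsewhere. The values on each layer depend only on the values on the cyclically preceding layer one step earlier. Hence layer D of F^{Dt}(z⁰) represents the configuration after t steps. Take out = (1, acc), and choose n with 2ⁿ = D·2^r. ∎

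## References

- C. Bäckström and B. Nebel. 1995. Complexity results for SAS⁺ planning. *Computational Intelligence* 11(4), 625–655.
- C. Bäckström, P. Jonsson, S. Ordyniak, and S. Szeider. 2015. A complete parameterized complexity analysis of bounded planning. *Journal of Computer and System Sciences* 81(7), 1311–1332.
- R. I. Brafman and C. Domshlak. 2003. Structure and complexity in planning with unary operators. *Journal of Artificial Intelligence Research* 18, 315–349.
- R. I. Brafman and C. Domshlak. 2006. Factored planning: How, when, and when not. In *Proc. AAAI 2006*.
- T. Bylander. 1994. The computational complexity of propositional STRIPS planning. *Artificial Intelligence* 69, 165–204.
- S. Edelkamp, J. Fink, P. Gregor, A. Jonsson, and B. Nebel. 2026. Intermediate results on the complexity of STRIPS¹₁. arXiv:2602.08708.
- O. Giménez and A. Jonsson. 2008. The complexity of planning problems with simple causal graphs. *Journal of Artificial Intelligence Research* 31, 319–351.
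- O. Giménez and A. Jonsson. 2009. Planning over chain causal graphs for variables with domains of size 5 is NP-hard. *Journal of Artificial Intelligence Research* 34, 675–706.
- L. M. Goldschlager. 1977. The monotone and planar circuit value problems are log space complete for P. *SIGACT News* 9(2), 25–29.
- A. Jonsson, P. Jonsson, and T. Lööw. 2014. Limitations of acyclic causal graphs for planning. *Artificial Intelligence* 210, 36–55.
- B. C. Williams and P. P. Nayak. 1997. A reactive planner for a model-based executive. In *Proc. IJCAI 1997*.
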